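\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\per}{\operatorname{per}}
\newcommand{\fuchs}[1]{\langle #1]}

\begin{document}

\title{Nakayama algebras of Fuchsian type via words of exceptional objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
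\subjclass[2020]{Primary 16E35, 16G20; Secondary 14J17, 18G80}

\begin{abstract}
We give a short proof of the classification of the Nakayama algebras $N_n(r)$ of Fuchsian type. Lenzing, Meltzer and Ruan obtained this classification assuming two conjectures; the present proof is unconditional. All derived equivalences come from three elementary moves on words of exceptional objects. Completeness of the list is read off from the first nine terms of the Coxeter polynomial, for which we give a formula valid for all $n$ and $r$.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$. For $r\geq3$, the \emph{Nakayama algebra} $N_n(r)$ is the path algebra of the linearly oriented quiver with $n$ vertices, modulo all paths of length $r$. Happel and Seidel \cite{HS} determined which of these algebras are piecewise hereditary. Next to them lie the algebras of \emph{Fuchsian type}, whose derived categories are graded singularity categories of Fuchsian singularities. By Lenzing and de la Pe\~na \cite{LP}, these are the algebras derived equivalent to an extended canonical algebra of wild weight type. The symbol $\fuchs{a,b,c}$ records the weights.

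Lenzing, Meltzer and Ruan \cite[Theorem 6.3]{LMR} listed the Nakayama algebras of Fuchsian type, see Figure~\ref{fig}. They construct two infinite families from a tilting complex of coherent sheaves. For the other cases they use Happel--Seidel symmetries and four tilting objects in stable categories of vector bundles, each verified separately. Their result depends on two conjectures. The first \cite[Conjecture 5.7]{LMR} predicts the types of $N_{14}(4)$, $N_{14}(5)$ and $N_{16}(8)$. The second \cite[Conjecture 6.2]{LMR} concerns perpendicular categories and is used to show that nothing is missing. We are not aware of another proof. The purpose of this paper is to prove the classification directly, without either assumption (see Theorem~\ref{main}).

\begin{figure}[h]
\small
\[
\begin{array}{c|cccccc}
r\backslash n&11&12&13&14&15&16\\ \hline
3&&\fuchs{2,3,7}&\fuchs{2,3,8}&\fuchs{2,3,9}&\fuchs{2,3,10}&\\
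4&\fuchs{2,4,5}&\fuchs{2,5,5}&\fuchs{2,5,6}&\fuchs{2,5,7}&&\\
5&\fuchs{2,4,5}&\fuchs{2,5,5}&\fuchs{2,5,6}&\fuchs{2,6,6}&&\\
6&&\fuchs{2,3,7}&\fuchs{2,4,7}&\fuchs{2,5,7}&&\\
7&&\fuchs{2,3,7}&\fuchs{2,3,8}&&&\\
8&&&\fuchs{2,3,8}&\fuchs{2,3,9}&\fuchs{2,3,10}&\fuchs{2,3,11}
\end{array}
\]
\caption{The Fuchsian types for $r\leq8$. For $r\geq9$ only $N_{r+5}(r)$ and $N_{r+6}(r)$ occur, with types $\fuchs{2,3,r}$ and $\fuchs{2,3,r+1}$.}\label{fig}
\end{figure}

To obtain the equivalences, we attach a triangulated category to any word whose letters are exceptional objects, and show that three moves preserve it (see Lemma~\ref{moves}). All the algebras in question are given by words in $D^b(k\mathbb A_2)$ or $D^b(k\mathbb A_3)$, and each equivalence becomes a one-line calculation. To exclude the other pairs $(n,r)$, we factor the Coxeter polynomial of $N_n(r)$ (see Proposition~\ref{coxeter}) and compare a few coefficients.

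Several ingredients have precedents. The category of a word is a directed subcategory in the sense of Seidel \cite{Se}. Our second move is the reflection of a triangular matrix algebra, see \cite{La2,Ma}. The relations between the letters are those of the braid generators of Birman, Ko and Lee \cite{BKL}, and Lemma~\ref{calculus}(4) imitates the removal of strands from Lorenz braids \cite{BW}; no result on braids is used. The passage from $N_n(r)$ to a Young diagram is due to Ladkani \cite{La1} for rectangles, to Dong, Lin and Ruan \cite{DLR} for two rows, and to Ueda \cite{Ue} in general. We include a proof along the lines of \cite{La1}. Ueda also recovers the equivalence $D^b(N_{r+6}(r))\simeq D^b(N_{r+6}(r+1))$ by mutations. The Coxeter polynomial of $N_n(r)$ was computed for rectangles in \cite{HM} and for $2r\geq n+2$ in \cite{DLR}.

The paper is organized as follows. Section 2 collects the results we quote. Section 3 introduces words and their moves, and Section 4 realizes both classes of algebras by words. Section 5 deals with Coxeter polynomials, and Section 6 proves the classification.

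Modules are right modules, $D=\Hom_k(-,k)$, and $\bS=\tau[1]$ is the Serre functor. We put $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$. In an exceptional sequence $X_1,\dots,X_m$ we have $\Hom^*(X_j,X_i)=0$ for $i<j$.

\section{Preliminary}

\subsection{Extended canonical algebras}\label{ext}
Let $\XX$ be a weighted projective line with weights $p_1,\dots,p_\ell\geq2$. An \emph{extended canonical algebra} $A$ is obtained from the canonical algebra of $\XX$ by joining a new vertex to an old one by a single arrow, with no new relations. Up to derived equivalence, the choice of the arrow is irrelevant \cite[2.3, 2.4]{LP}.

Suppose that $\sum_i(1-1/p_i)>2$. Then $D^b(A)$ is equivalent to the graded singularity category of the Fuchsian singularity $R=\bigoplus_{m\geq0}\Hom(\Oo,\tau^m\Oo)$, see \cite[Theorem 1]{LP}. An algebra derived equivalent to such an $A$ is said to have \emph{Fuchsian type} $\fuchs{p_1,\dots,p_\ell}$. Any number of weights is allowed.

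\subsection{Coxeter polynomials}
A triangular algebra $\Lambda$ with Cartan matrix $C$ has Coxeter polynomial $\chi_\Lambda(\lambda)=\det(C+\lambda C^{\rm tr})$. This polynomial and the Euler form are derived invariants. For $A$ and $R$ as above, \cite[1.1]{LP} and the formula for the Coxeter polynomial of a canonical algebra give
\begin{equation}\label{LPformula}
\chi_A(\lambda)=(1-\lambda)^{2-\ell}\prod_{i=1}^{\ell}(1-\lambda^{p_i})\cdot\sum_{m\geq0}\dim R_m\,\lambda^m .
\end{equation}
By \cite{GL} we have $R_0=k$, $R_1=0$, and $\dim R_m=1+(\ell-2)m-\sum_i\lceil m/p_i\rceil$ for $m\geq2$.

\subsection{Differential graded algebras}
We write $\cHom$ and $\cEnd$ for complexes of homomorphisms, and $\per E$ for the perfect derived category of a dg algebra $E$. We use two facts from \cite{Ke}. Quasi-isomorphic dg algebras have equivalent perfect derived categories. The thick subcategory generated by a homotopically projective dg module $T$ is equivalent to $\per\cEnd(T)$.

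\section{Derived categories associated to a word}

\subsection{Three moves}
Let $H$ be a finite dimensional hereditary algebra. We represent the objects of $D^b(H)$ by bounded complexes of finitely generated projectives. For a sequence $w=X_1\cdots X_m$ of objects, repetitions being allowed, put
\[
E(w)=\bigoplus_{i\leq j}\cHom(X_i,X_j)\ \subseteq\ \cEnd(X_1\oplus\dots\oplus X_m),\qquad \Tt(w)=\per E(w).
\]
Write $w\sim w'$ if $\Tt(w)$ and $\Tt(w')$ are triangle equivalent. If all $X_i$ are exceptional, we call $w$ a \emph{word} and the $X_i$ its \emph{letters}. In this case any diagonal entry $\cEnd(X_i)$ of $E(w)$ may be replaced by $k$. If moreover the cohomology of $E(w)$ is an algebra $\Lambda$ in degree zero, then $\Tt(w)\simeq D^b(\Lambda)$.

\begin{lemma}\label{moves}
Let $u,u'$ be words and $X,X'$ exceptional objects.
\begin{enumerate}
\item If $v$ and $v'$ are exceptional sequences generating the same thick subcategory, then $uvu'\sim uv'u'$.
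\item $Xu\sim u(\bS X)$.
\item If a morphism $X'\to X$ induces an isomorphism $\Hom^*(Y,X')\to\Hom^*(Y,X)$ for each letter $Y$ of $u$, then $uX'\sim uX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V$ and $V'$ be the direct sums of the letters of $v$ and $v'$. The inclusion $E(uvu')\subseteq E(uVu')$ only adds acyclic complexes, and likewise for $v'$. So it suffices to compare $uVu'$ and $uV'u'$. Put $E=E(u\,(V\oplus V')\,u')$. Consider the exact functor from $D^b(H)$ to the derived category of $E$ given by
\[
Z\mapsto \cHom(V\oplus V',Z)\oplus\bigoplus_{Y\text{ in }u}\cHom(Y,Z).
\]
It sends $V$ and $V'$ to the corresponding direct summands of $E$. These two summands therefore generate the same thick subcategory, and either may be omitted from the generator $E$ of $\per E$. Thus $\Tt(uVu')\simeq\per E\simeq\Tt(uV'u')$.

(2) Put $B=E(u)$, and let $M$ be the left dg $B$-module $\bigoplus_{Y\text{ in }u}\cHom(X,Y)$. Then $E(Xu)$ is quasi-isomorphic to $E=\left(\begin{smallmatrix}B&M\\0&k\end{smallmatrix}\right)$. Denote the first and second rows of $E$ by $L$ and $S$. Let $L'$ be the cone of the inclusion $M\otimes S\to L$ of $B$-$E$-bimodules. Then $L'\oplus S[1]$ generates $\per E$.

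The complex $\cHom(S,L')$ is the cone of the identity of $M$, so it is acyclic. Hence restriction $\cEnd(L')\to\cHom(L,L')=B$ is a quasi-isomorphism, and so is its section $B\to\cEnd(L')$ given by the left action. Since $\cHom(L,S)=0$, we have $\cHom(L',S[1])=DM$ as right dg $B$-modules. It follows that $\cEnd(L'\oplus S[1])$ is quasi-isomorphic to $\left(\begin{smallmatrix}k&DM\\0&B\end{smallmatrix}\right)$.

Finally, $D\cHom(X,Y)\cong\cHom(Y,X\otimes_HDH)$ naturally in $Y$, and $\bS X$ is a projective resolution of $X\otimes_HDH$. This gives a quasi-isomorphism $\bigoplus_Y\cHom(Y,\bS X)\to DM$ of dg $B$-modules. So the last matrix algebra is quasi-isomorphic to $E(u(\bS X))$.

(3) Replace the last diagonal entries by $k$. Composition with $X'\to X$ is then a quasi-isomorphism $E(uX')\to E(uX)$.
\end{proof}

From now on we write $w=w'$ for words related by moves of type (1). In particular, letters are taken up to isomorphism and shift. Such equalities may be applied to a subword, whereas $\sim$ always refers to the whole word.

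\subsection{Words of type $\mathbb A$}
Let $H_d$ be the path algebra of the linearly oriented quiver $\mathbb A_d$, with indecomposable projectives $P_1\subset\dots\subset P_d$. Put $P_0=0$ and $\Dd_d=D^b(H_d)$. We view $\Dd_d$ as the subcategory of $\Dd_{d+1}$ generated by $P_1,\dots,P_d$; this does not affect $\Tt(w)$.

The letters of $\Dd_d$ are $(ij)=(ji)=P_j/P_i$ for $0\leq i<j\leq d$. The Serre functor of $\Dd_d$ subtracts $1$ from both indices modulo $d+1$. For $i<j<l$, the exact sequence $0\to(ij)\to(il)\to(jl)\to0$ gives three exceptional pairs generating the same subcategory:
\[
(ij)(il)=(il)(jl)=(jl)(ij).
\]
Let $\delta_d=P_1\cdots P_d$. It equals every other full exceptional sequence of $\Dd_d$. We abbreviate
\[
x=(01),\quad y=(02),\quad z=(12),\quad x'=(23),\quad y'=(13).
\]
The above relation and the orthogonality of $x$ and $x'$ give
\begin{equation}\label{rel}
\delta_1=x,\quad \delta_2=xy=yz=zx,\quad yxy=yzx=xyx,\quad xx'=x'x,\quad \delta_3=xx'y=y'xx'.
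\end{equation}
In $\Dd_2$ the Serre functor acts by $x\mapsto y\mapsto z\mapsto x$. In $\Dd_3$ it acts by $x\mapsto(03)\mapsto x'\mapsto z\mapsto x$ and $y\leftrightarrow y'$.

\begin{lemma}\label{calculus}
Let $X$ be a letter and $u$ a word in $\Dd_d$, where $d\geq2$. Put $\delta=\delta_d$.
\begin{enumerate}
\item $\delta X=(\bS X)\delta$.
\item $\delta^mu\sim u\delta^m\sim\delta^m\,\bS(u)$.
\item $\delta^mXu\sim\delta^mu\,(\bS^{m+1}X)$. In particular, the letters of $u$ may be permuted cyclically in $\delta_2^5u$ (for $d=2$) and in $\delta_3^3u$ (for $d=3$).
\item $\delta_{d+1}u\sim\delta xu$ and $\delta_{d+1}^2u\sim\delta^2xzu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The letter $X$ occurs in an $\bS$-translate of $\delta$. Mutating the later letters past it, we get a full exceptional sequence $vX$. Then $(\bS X)v$ is also a full exceptional sequence \cite{Bo}. Hence $\delta X=(\bS X)vX=(\bS X)\delta$.

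(2) Apply Lemma~\ref{moves}(2) repeatedly and use $\bS(\delta)=\delta$.

(3) By (1) and Lemma~\ref{moves}(2), we have $\delta^mXu=(\bS^mX)\delta^mu\sim\delta^mu(\bS^{m+1}X)$. The last assertion holds because $\bS^{d+1}$ fixes every letter.

(4) The inclusion $P_d\subset P_{d+1}$ satisfies the hypothesis of Lemma~\ref{moves}(3) for any word in $\Dd_d$. In $\Dd_d$ we have $\bS x=P_d$. Therefore
\begin{equation}\label{markov}
u\delta_{d+1}=u\delta P_{d+1}\sim u\delta P_d\sim xu\delta .
\end{equation}
In $\Dd_{d+1}$ we have $\bS x=P_{d+1}$ and $\bS z=x$. So (1), Lemma~\ref{moves}(2) and \eqref{markov} give
\[
u\delta_{d+1}^2=u\delta P_{d+1}\delta_{d+1}=u\delta\,\delta_{d+1}x\sim zu\delta\,\delta_{d+1}\sim xzu\delta^2 .
\]
Both claims now follow from (2).
\end{proof}

\section{Realization of the algebras by words}

We first treat the Nakayama algebras, and then the extended canonical algebras.

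\begin{proposition}[\cite{La1,Ue}]\label{young}
Put $d=r-1$ and let $n=qd+s$ with $q\geq1$ and $0\leq s\leq d$. Then
\[
D^b(N_n(r))\simeq\Tt(\delta_d^q\delta_s)\simeq\Tt(\delta_{q+1}^s\delta_q^{d-s}).
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be the incidence algebra of the Young diagram with $q$ rows of length $d$ and one row of length $s$, ordered componentwise. Reading the diagram by rows or by columns shows that $\Lambda$ is the cohomology of both $E(\delta_d^q\delta_s)$ and $E(\delta_{q+1}^s\delta_q^{d-s})$. Also, $D^b(\Lambda)$ is the thick subcategory $\mathcal C$ of $D^b(H_{q+1}\otimes H_d)$ generated by the projectives $P_a\otimes P_j$ with $a\leq q$ or $j\leq s$.

In $\Dd_{q+1}$ put $U_q=P_{q+1}$, and $U_{q-i}=(P_i/P_{i-1})[1-i]$ for $1\leq i\leq q$. The space $\Hom^*(U_a,U_{a'})$ is $k$ in degree zero if $a'-a\in\{0,1\}$, and vanishes otherwise. Define
\[
T_{ad+j}=U_a\otimes\bS^{a-q}P_j\qquad(1\leq j\leq d,\ \ 1\leq ad+j\leq n).
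\]
The objects $U_0,\dots,U_{q-1}$ generate the same subcategory as $P_1,\dots,P_q$. Hence the $T_m$ generate $\mathcal C$. By the K\"unneth formula and Serre duality,
\[
\Hom^*(T_{ad+i},T_{a'd+j})=
\begin{cases}
\Hom(P_i,P_j),&a'=a,\\
D\Hom(P_j,P_i),&a'=a+1,\\
0,&\text{otherwise}.
\end{cases}
\]
Thus $\Hom^*(T_m,T_{m'})$ is $k$ in degree zero if $0\leq m'-m\leq d$, and vanishes otherwise. Compositions are induced by the inclusions between the $P_j$ and their duals, so they are nonzero within this range. Hence $\bigoplus_mT_m$ is a tilting object of $\mathcal C$ with endomorphism algebra $N_n(r)$.
\end{proof}

\begin{proposition}\label{canonical}
The derived category of the extended canonical algebra with weights $(2,b,c)$ is equivalent to
\begin{enumerate}
\item $\Tt(\delta_3^3\,x^{c-4}{x'}^{b-4}y)$, if $b,c\geq4$;
\item $\Tt(\delta_2^5\,x^{c-6}y)$, if $b=3$ and $c\geq6$.
\end{enumerate}
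\end{proposition}

\begin{proof}
Let $H$ be the path algebra of type $\mathbb D_4$ with projectives $P_1\subset P_2\subset P_3$ and $P_4\supset P_2$. Then $P_1,P_2,P_3$ generate $\Dd_3$. Consider the almost split sequence
\[
0\to P_2\to P_3\oplus(P_2/P_1)\oplus P_4\to Q\to0
\]
and the word
\[
w=P_2\,P_2\,P_3^{b-1}(P_2/P_1)^{c-1}P_4\,Q.
\]
There are no extensions from a letter to a later one: all letters before $Q$ are projective except $P_2/P_1$, and $\tau(P_2/P_1)=P_1$ is simple projective. The three middle terms are pairwise orthogonal. Each has a one-dimensional space of maps from $P_2$ and to $Q$. The three composites span $\Hom(P_2,Q)$, subject only to the mesh relation. So $w$ without its first letter gives the canonical algebra with weights $(2,b,c)$, and the first letter attaches one arrow. Hence $\Tt(w)$ is the category in question.

The exact sequence $0\to P_4\to Q\to P_3/P_1\to0$ gives an equality $P_4Q=(13)P_4$ of exceptional pairs. Afterwards all letters but the last lie in $\Dd_3$. By Lemma~\ref{moves}(3), the last letter $P_4$ may be replaced by $P_2$. Thus $w\sim(02)^2(03)^{b-1}(12)^{c-1}(13)(02)$. Apply the Serre functor of $\Dd_3$ to all letters, and use \eqref{rel} and Lemma~\ref{calculus}(1),(2):
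\begin{align*}
w\sim{y'}^2{x'}^{b-1}x^{c-1}yy'&=y'\delta_3\,x^{c-3}{x'}^{b-3}\delta_3\,y'\\
&=\delta_3\,y\,x^{c-3}{x'}^{b-3}y\,\delta_3\sim\delta_3^2\,y\,x^{c-3}{x'}^{b-3}y .
\end{align*}
If $b,c\geq4$, the last word contains a final factor $xx'y=\delta_3$. Therefore
\[
w\sim\delta_3^3\,y\,x^{c-4}{x'}^{b-4}\sim\delta_3^3\,x^{c-4}{x'}^{b-4}y.
\]
If $b=3$, then $yx^{c-3}y$ is a word in $\Dd_2$, and Lemma~\ref{calculus}(4) applies. We then alternately move a final factor $xy=\delta_2$ to the front and use Lemma~\ref{calculus}(3):
\begin{align*}
w\sim\delta_2^2\,xzyx^{c-3}y&\sim\delta_2^3\,xzyx^{c-4}\sim\delta_2^3\,zyx^{c-4}y\\
&\sim\delta_2^4\,zyx^{c-5}\sim\delta_2^4\,yx^{c-5}y\sim\delta_2^5\,yx^{c-6}\sim\delta_2^5\,x^{c-6}y .\qedhere
\end{align*}
\end{proof}

\section{Coxeter polynomials}

It is convenient to replace the Coxeter polynomial of an algebra $\Lambda$ by the power series
\[
h_\Lambda(t)=\frac{\chi_\Lambda(-t)}{1-t}=\sum_{i\geq0}h_it^i .
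\]
Write $n=qd+s$ with $d=r-1$ and $0\leq s<d$. Define integers $0=e_0<e_1<\cdots$ as follows. Given $e_i$, let $\rho\in\{0,\dots,d\}$ be the residue of $e_i+q+1$ modulo $r$. Stop if $\rho=s$; otherwise put
\begin{equation}\label{rule}
e_{i+1}=\begin{cases}e_i+q+1,&\rho>s,\\ e_i+q+2,&\rho<s.\end{cases}
\end{equation}

\begin{proposition}\label{coxeter}
The sequence $(e_i)$ is finite. There are multiples $a_1,\dots,a_\mu$ of $r$, with $\mu\geq0$ and all $a_j>q$, such that $h_{N_n(r)}=WK$, where
\[
W=\sum_it^{e_i},\qquad K=\frac{(1-t^{a_1})\cdots(1-t^{a_\mu})}{1-t^r}\in1+t^r\ZZ[[t^r]].
\]
\end{proposition}

\begin{proof}
The Cartan matrix $C$ has entries $1$ for $0\leq j-i\leq d$, and $0$ elsewhere. We regard $\Delta=\det(C-tC^{\rm tr})$ as the determinant of $n$ linear forms in variables $\xi_1,\dots,\xi_n$. Up to sign, such a determinant is unchanged by a unitriangular substitution. It is also unchanged if a variable is adjoined or eliminated by means of a form in which it has coefficient $\pm1$.

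Put $f_j=\sum_{1\leq i\leq\min(j,n)}\xi_i$ and $g_j=f_j-tf_{j-d}$. The $i$-th form is
\[
(f_{i+d}-f_{i-1})-t(f_i-f_{i-r})=g_{i+d}-g_{i-1}.
\]
Now treat $f_1,\dots,f_{n+d}$ and a further symbol $F$ as independent variables, keeping $f_j=0$ for $j\leq0$. Then $\pm\Delta$ is the determinant of the forms
\[
g_j-g_{j-r}\quad(r\leq j\leq n+d),\qquad L_j=f_j-F\quad(n\leq j\leq n+d).
\]
Take the $g_j$ as variables in place of the $f_j$, and use the first group of forms to eliminate $g_r,\dots,g_{n+d}$. After this, the indices of the $g_j$ are read modulo $r$, we have $g_0=0$, and
\[
f_j=\sum_{0\leq i<j/d}t^ig_{j+i}=\sum_{0\leq i\leq j/d}t^ig_{j+i}.
\]
With $m_j=\lfloor j/d\rfloor+1$ it follows that
\begin{align*}
L_j-tL_{j+1}&=g_j-t^{m_j}g_{j+m_j}-(1-t)F\qquad(n\leq j<n+d),\\
L_{n+d}-tL_n&=g_{n+d}-(1-t)F.
\end{align*}
Passing to these $r$ forms multiplies the determinant by $1-t^r$. Divide the column of $F$ by $1-t$, and adjoin the variable $g_0$ together with the form $g_0$. We obtain
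\[
\frac{1-t^r}{1-t}\,\Delta=\pm\det\begin{pmatrix}I-M&\mathbf1\\ \varepsilon&0\end{pmatrix}
=\pm\det(I-M)\cdot\varepsilon(I-M)^{-1}\mathbf1 .
\]
Here $\mathbf1$ is a column of ones and $\varepsilon$ is the unit row vector at $0\in\ZZ/r$. The matrix $M$ is the weighted adjacency matrix of the quiver on $\ZZ/r$ with an arrow $j\to j+m_j$ of weight $t^{m_j}$ for each $n\leq j<n+d$.

The sources of the arrows are distinct. The target $j+m_j$ is congruent modulo $r$ to $1+(j\bmod d)$, so the targets are the $d$ nonzero residues. Hence the quiver is the disjoint union of a path from $0$ to $n+d$ and some oriented cycles. Each cycle contributes a factor $1-t^a$ to $\det(I-M)$. The exponent $a$ is the sum of the $m_j$ along the cycle, so $r\mid a$ and $a>q$.

The entry $\varepsilon(I-M)^{-1}\mathbf1$ is the sum of the weights of the paths starting at $0$. For $n\leq j\leq n+d$, the residue $\rho$ of $j+q+1$ is that of $j-qd+1$. Thus $\rho>s$ if $j<(q+1)d$, where $m_j=q+1$; next $\rho<s$ if $(q+1)d\leq j<n+d$, where $m_j=q+2$; and $\rho=s$ if $j=n+d$. This is the rule \eqref{rule}, so the entry equals $W$. The constant terms determine the sign.
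\end{proof}

\begin{lemma}\label{series}
Let $\Lambda$ have Fuchsian type and $n$ simple modules. Suppose that $h=h_\Lambda$ satisfies $h_1=h_2=0$. Then the weights are $(2,b,c)$ with $3\leq b\leq c$ and $n=b+c+2\geq11$. Moreover:
\begin{enumerate}
\item If $b=3$, then $n\geq12$ and $h\equiv1+t^3+t^6\pmod{t^7}$. If also $n\geq14$, then $h_8=1$.
\item If $b\geq4$, then $h_3=0$. If also $n\geq15$, then
\[
h\equiv\begin{cases}
1+t^6-t^7+t^8\pmod{t^9},&b=4,\\
1+t^4+t^6-t^7\pmod{t^8},&b=5,\\
1+t^4-t^5+h_6t^6\pmod{t^7}\ \text{ with }h_6\geq1,&b\geq6.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Formula \eqref{LPformula} gives $h_1=3-\ell$. For $\ell=3$ it gives $h_2=1-\#\{i\mid p_i=2\}$. So the weights are $(2,b,c)$ with $3\leq b\leq c$. The inequality in Section~\ref{ext} forces $c\geq7$ if $b=3$, and $c\geq5$ in any case. Now \eqref{LPformula} reads
\[
\frac{\chi_\Lambda(\lambda)}{1+\lambda}=(1-\lambda^b)(1-\lambda^c)\Big(1+\sum_{m\geq4}\big(\lfloor m/2\rfloor-1\big)\lambda^m-\sum_{p=b,c}\frac{\lambda^{p+1}}{(1-\lambda)(1-\lambda^p)}\Big).
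\]
Since $b+c\geq9$, substituting $\lambda=-t$ gives, modulo $t^9$,
\[
h\equiv1+t^4-t^5+2t^6-2t^7+3t^8-\big((-t)^b+(-t)^c\big)(1-t+t^2-t^3+2t^4-2t^5).
\]
Assertions (1) and (2) are read off from this.
\end{proof}

\section{Classification of Fuchsian Nakayama algebras}

\begin{theorem}\label{main}
Let $r\geq3$. The algebra $N_n(r)$ has Fuchsian type if and only if it is one of the following.
\begin{enumerate}
\item The two families:
\begin{itemize}
\item[-] $N_{r+5}(r)$ for $r\geq7$, of type $\fuchs{2,3,r}$;
\item[-] $N_{r+6}(r)$ for $r\geq6$, of type $\fuchs{2,3,r+1}$.
\end{itemize}
\item The sporadic cases:
\begin{itemize}
\item[-] $N_n(3)$ for $12\leq n\leq15$, and $N_n(8)$ for $n=15,16$, of type $\fuchs{2,3,n-5}$;
\item[-] $N_n(4)$ and $N_n(5)$ for $11\leq n\leq13$, of type $\fuchs{2,5,n-7}$;
\item[-] $N_{13}(6)$, of type $\fuchs{2,4,7}$;
\item[-] $N_{14}(4)$ and $N_{14}(6)$, of type $\fuchs{2,5,7}$;
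\item[-] $N_{14}(5)$, of type $\fuchs{2,6,6}$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that the listed algebras have the stated types. In each row of the tables below, the first word comes from Proposition~\ref{young}, and the remaining steps use \eqref{rel} and Lemma~\ref{calculus}.

For $m\geq0$ we have
\[
\delta_2^6x^m=\delta_2^5\,xyx^m\sim\delta_2^5\,x^{m+1}y,\qquad
\delta_2^7x^m=\delta_2^5\,x^2yx^{m+1}\sim\delta_2^5\,x^{m+3}y .
\]
By Proposition~\ref{canonical}(2), these words have types $\fuchs{2,3,m+7}$ and $\fuchs{2,3,m+9}$. This settles the following cases.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
N_{r+5}(r),\ r\geq7&\delta_2^6x^{r-7}\\
N_{r+6}(r),\ r\geq8&\delta_2^7x^{r-8}\\
N_n(3),\ 12\leq n\leq15&\delta_2^6,\quad\delta_2^6x,\quad\delta_2^7,\quad\delta_2^7x\\
N_{12}(6)&\delta_3^2\delta_2^3\sim\delta_2^5xz\sim\delta_2^5zx=\delta_2^6\\
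N_{13}(7)&\delta_3\delta_2^5\sim\delta_2^6x\\
N_{15}(8)&\delta_3\delta_2^6\sim\delta_2^7x\\
N_{16}(8)&\delta_3^2\delta_2^5\sim\delta_2^7xz\sim\delta_2^7z^2\sim\delta_2^7x^2
\end{array}
\]
The other cases follow from Proposition~\ref{canonical}(1).
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
N_{11}(4),\ N_{11}(5)&\delta_3^3\delta_2=\delta_3^3\,xy&\fuchs{2,4,5}\\
N_{12}(4),\ N_{12}(5)&\delta_3^4=\delta_3^3\,xx'y&\fuchs{2,5,5}\\
N_{13}(4)&\delta_3^4x=\delta_3^3\,xx'yx\sim\delta_3^3\,x^2x'y&\fuchs{2,5,6}\\
N_{13}(5)&\delta_4\delta_3^3\sim\delta_3^4x&\fuchs{2,5,6}\\
N_{13}(6)&\delta_3^3\delta_2^2=\delta_3^3\,x^2yx\sim\delta_3^3\,x^3y&\fuchs{2,4,7}\\
N_{14}(4),\ N_{14}(6)&\delta_3^4\delta_2=\delta_3^3\,xx'xyx\sim\delta_3^3\,x^3x'y&\fuchs{2,5,7}\\
N_{14}(5)&\delta_4^2\delta_3^2\sim\delta_3^4xz\sim\delta_3^4z(03)\sim\delta_3^4xx'\sim\delta_3^3\,x^2{x'}^2y&\fuchs{2,6,6}
\end{array}
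\]

Conversely, suppose that $N_n(r)$ has Fuchsian type. Its Euler form is not positive definite, since the projectives at the source and sink of a canonical algebra differ by an isotropic class. In the basis of projectives, twice the Euler form of $N_{r+1}(r)$ is
\[
(\xi_1+\dots+\xi_{r+1})^2+(\xi_1-\xi_{r+1})^2+\xi_2^2+\dots+\xi_r^2 .
\]
This is positive definite, and for $n\leq r$ the Euler form is a restriction of it. Hence $n\geq r+2$.

We use the notation of Proposition~\ref{coxeter}, so that $h=WK$. Either $q\geq2$, or $q=1$ and $s\geq3$. In the latter case $e_1=3$ by \eqref{rule}. So always $W\equiv1\pmod{t^3}$ and $h_1=h_2=0$. Lemma~\ref{series} applies, and $n\geq11$.

If $r=3$, then $h\equiv(1-t^3)^{-1}\pmod{t^{q+1}}$ with $q\geq5$, so $h_3=1$. If $r\geq4$, then $h_3\neq0$ means $e_1=3$. By \eqref{rule} this happens exactly when $q=1$, or $q=2$ and $s\leq2$. Therefore
\begin{equation}\label{h3}
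h_3\neq0\quad\Longleftrightarrow\quad r=3\ \text{ or }\ n\leq2r .
\end{equation}

\emph{Case 1: $b=3$.} Here $n\geq12$ and $h_3=1$. If $r=3$ and $n\geq16$, then $q\geq8$ and $h_8=0$, contrary to Lemma~\ref{series}(1). So $r=3$ gives $12\leq n\leq15$.

If $r\geq4$, then $12\leq n\leq2r$ by \eqref{h3}. Thus $(n,r)=(12,6)$ or $r\geq7$. Let $r\geq7$. Then $W\equiv h\pmod{t^7}$, so $e_1=3$ and $e_2=6$. If $q=1$, the rule \eqref{rule} at $e_1$ forces $s>5$. If $q=2$, then $n\geq2r-2$. Either way $n\geq r+5$. The pair $(n,r)$ is thus on the list if $r=8$ or $n\leq r+6$.

Suppose that $r\neq8$ and $n\geq r+7$. Then $h_8=1$, so $8$ is the sum of some $e_i$ and a nonnegative multiple of $r$. As $r=7$ or $r\geq9$, this forces $e_3=8$. A step of length $2$ in \eqref{rule} requires $q=1$ and $s<\rho\leq8$. Hence $n\leq r+6$, a contradiction.

\emph{Case 2: $b\geq4$.} Here $h_3=0$, so $r\geq4$ and $n>2r$ by \eqref{h3}. All such pairs with $11\leq n\leq14$ are on the list. Suppose that $n\geq15$. Since $q\geq2$, consecutive $e_i$ differ by at least $3$. Also $W\equiv1\pmod{t^4}$, whence
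\[
h\equiv W+K-1\pmod{t^{r+4}}.
\]
By Lemma~\ref{series}(2), $h$ has a negative coefficient in degree $5$ or $7$. It must come from $K$, so $r=5$ or $r=7$. The congruence then holds modulo $t^9$, and the coefficients $h_4,h_6,h_8$ come from $W$ alone. By Lemma~\ref{series}(2) again, both $h_4,h_6$ or both $h_6,h_8$ are nonzero. So two of the $e_i$ differ by $2$, a contradiction.
\end{proof}

\begin{remark}
The theorem contains \cite[Conjecture 5.7]{LMR}. It also yields part (F2) of \cite[Conjecture 6.2]{LMR}: if $N_n(r)$ is Fuchsian, then $N_{n-1}(r)$ is Fuchsian or piecewise hereditary. Indeed, the only predecessors not on the list are $N_{11}(3)$, $N_{10}(4)$, $N_{10}(5)$, $N_{11}(6)$ and $N_{r+4}(r)$, and these are piecewise hereditary by \cite{HS}.

The stronger part (F1) asserts the same alternative for all connected perpendicular subcategories of a Fuchsian singularity category, and it fails. The projective $N_{16}(8)$-modules at the vertices other than $7$ and $14$ have endomorphism algebra $N_{14}(7)$. They generate the perpendicular category of two simple modules. But $N_{14}(7)$ is not Fuchsian by the theorem, and not piecewise hereditary by \cite{HS}.
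\end{remark}

\begin{remark}
In \cite{LMR} the sporadic cases are grouped into hypersurfaces and complete intersections. These are properties of the ring $R$ attached to the weights, for which we refer to \cite{LP}. For the weights $(2,3,11)$ the ring is not a complete intersection \cite[Theorems 2 and 3]{LP}, so we have omitted the headings.
\end{remark}

\end{document}
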